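\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Int}{\mathrm{Int}}
\newcommand{\KF}{\mathrm{K4}}
\newcommand{\SF}{\mathrm{S4}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Grz}{\mathrm{Grz}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\ad}{\mathit{ad}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\All}{\mathit{All}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\sneg}{\mathord{\sim}}

\begin{document}
\title{The Complexity of Forgetting in Intuitionistic and Transitive Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
To forget a variable from a formula is to compute its uniform interpolant. Pitts showed that this is always possible in intuitionistic logic, and so interpreted propositional quantifiers there. We determine what forgetting costs. Deciding whether one formula is a conservative extension of another is \ExpSpace-complete for intuitionistic logic and for $\KF$, $\SF$, $\GL$ and $\Grz$. For $\SF$ this closes a gap left by Ghilardi, Lutz, Wolter and Zakharyaschev in 2006. Validity under Pitts' interpretation is $k$-\ExpSpace-complete for formulae with $k$ nested quantifier blocks. In general it is \Tower-complete, as is the theory of existentially closed Heyting algebras. For $\KF$ and $\SF$, where uniform interpolants may fail to exist, their existence is decidable and \ExpSpace-complete. Our method builds on Clouston and Gor\'e's separation of implication into a static and an irreflexive part.
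\end{abstract}

\section{Introduction}

\emph{Forgetting} a propositional variable replaces a formula by the strongest of its consequences that does not mention that variable. For example, forgetting $p$ in
\[ (a\to p)\land(p\to b) \]
leaves $a\to b$. The result is called a \emph{uniform interpolant} and is written $\exists p\,\varphi$. It is what remains of a specification once an auxiliary symbol is hidden.

Classically $\exists p\,\varphi$ is just $\varphi[\top/p]\lor\varphi[\bot/p]$. This recipe fails in intuitionistic logic $\Int$, and yet Pitts~\cite{Pitts} proved that uniform interpolants and their duals $\forall p\,\varphi$ always exist there. They give a decidable interpretation of propositional quantifiers, although the usual second-order calculus is undecidable~\cite{Lob}. They also give quantifier elimination for existentially closed Heyting algebras~\cite{GZ97,DJ,Darniere}. Among transitive modal logics, uniform interpolants exist in $\GL$~\cite{Shavrukov} and $\Grz$~\cite{Visser}, but not always in $\SF$~\cite{GZS4} or $\KF$~\cite{Bilkova}.

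The basic algorithmic question about forgetting is \emph{conservativity}: does adding $\varphi_2$ to $\varphi_1$ yield any new consequence in the variables of $\varphi_1$? Ghilardi, Lutz, Wolter and Zakharyaschev~\cite{GLWZ} showed that this problem is co\textsc{NExpTime}-hard for all normal modal logics of unbounded width, and co\textsc{NExpTime}-complete for K and S5. For $\SF$ they gave an \ExpSpace\ upper bound. As far as we know this gap has stayed open, and no tight bound is known for $\Int$, $\KF$, $\GL$ or $\Grz$. Nor do we know of a tight bound for Pitts' interpretation, or of an algorithm to tell whether a given $\SF$-formula has a uniform interpolant.

This paper answers all three questions.
\begin{itemize}
\item Conservativity is \ExpSpace-complete for $\Int$, $\KF$, $\SF$, $\GL$ and $\Grz$ (Thms.~\ref{thm:consint} and~\ref{thm:consmodal}). It is \ExpSpace-hard for every normal logic between $\KF$ and either $\GL$ or $\Grz$.
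\item For each $k\geq1$, validity under Pitts' interpretation is $k$-\ExpSpace-complete at quantifier depth $k$, and with no bound on depth it is \Tower-complete (Thm.~\ref{thm:hierarchy}).
\item Existence of a uniform interpolant is \ExpSpace-complete for $\KF$ and $\SF$ (Thm.~\ref{thm:existence}).
\end{itemize}

Our starting point is an idea of Clouston and Gor\'e~\cite{CG}, developed for proof search in the logic of the topos of trees. They split an implication into a \emph{static} part, which is classical and concerns the current world, and an \emph{irreflexive} part, which concerns strictly later worlds. We use this split in two ways. For upper bounds, only a failure of the irreflexive part needs a new witness, and that witness satisfies strictly more subformulae. Uniform interpolants can therefore be defined by a recursion of linear depth. For lower bounds, at a \emph{last refuter} of $\rho$ the irreflexive part of $\alpha\to\rho$ holds trivially, so this formula is the classical negation of $\alpha$. Last refuters can therefore store the bits of very large numbers, over which Pitts' quantifiers can be made to range.

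\section{From Implication to Last Refuters}

Formulae of $\Int$ are built from variables using $\top,\bot,\land,\lor,\to$. A formula is \emph{positive} if $\bot$ does not occur in it. We write $\varphi\vdash\psi$ if $\varphi\to\psi$ is a theorem. A \emph{model} is a finite poset in which each variable is true on an upset, and `$y$ is above $x$' means $y\geq x$. The logic $\Int$ is complete for these models, and even for finite trees~\cite{CZ}. Its theorems can be recognised in polynomial space~\cite{Statman}.

The split of~\cite{CG} says that $x\Vdash\alpha\to\beta$ iff
\begin{equation}\label{eq:split}
(x\Vdash\alpha\text{ implies }x\Vdash\beta)\quad\text{and}\quad\forall y>x.\,(y\Vdash\alpha\text{ implies }y\Vdash\beta).
\end{equation}
A \emph{last refuter} of $\rho$ is a maximal point among those that refute $\rho$. Every refuter of $\rho$ has a last refuter above it. We abbreviate $(\alpha\to\rho)\to\rho$ by $[\rho]\alpha$.

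\begin{lemma}\label{lem:static}
A last refuter of $\rho$ forces $\alpha\to\rho$ iff it does not force $\alpha$. A point $x$ forces $[\rho]\alpha$ iff every last refuter of $\rho$ above $x$ forces $\alpha$.
\end{lemma}
\begin{proof}
At a last refuter of $\rho$ the second conjunct of~\eqref{eq:split} holds for $\alpha\to\rho$, which gives the first claim. So a last refuter above $x$ that refutes $\alpha$ witnesses $x\nVdash[\rho]\alpha$. Conversely, if $z\geq x$ forces $\alpha\to\rho$ and refutes $\rho$, then any last refuter above $z$ refutes $\alpha$. \qed
\end{proof}

\begin{definition}\label{def:main}
Let $\bar p$ be a tuple of variables. The \emph{uniform interpolants} $\exists\bar p\,\varphi$ and $\forall\bar p\,\varphi$ are formulae in the variables of $\varphi$ outside $\bar p$ such that, for all $\bar p$-free $\chi$,
\[
\varphi\vdash\chi\ \text{ iff }\ \exists\bar p\,\varphi\vdash\chi,
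\qquad\qquad
\chi\vdash\varphi\ \text{ iff }\ \chi\vdash\forall\bar p\,\varphi .
\]
The formula $\varphi_1\land\varphi_2$ is a \emph{conservative extension} of $\varphi_1$ if $\varphi_1\land\varphi_2\vdash\chi$ implies $\varphi_1\vdash\chi$ for every $\chi$ in the variables of $\varphi_1$.
\end{definition}

\emph{Second-order formulae} allow blocks $\exists\bar p$ and $\forall\bar p$ as connectives. The \emph{depth} of such a formula is the greatest number of nested blocks in it. Pitts' interpretation replaces the blocks by uniform interpolants, innermost first. We identify a second-order formula with the result, which is unique up to equivalence, and call it \emph{valid} if the result is a theorem.

Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$-\ExpSpace\ consists of the problems decidable in space $\exp_k(n^{O(1)})$. For $k\geq1$ it equals alternating time $\exp_k(n^{O(1)})$~\cite{CKS}. The class \Tower\ allows a tower of exponentials whose height is elementary in the input length, and hardness for it refers to elementary reductions~\cite{Schmitz}. All our other reductions run in polynomial time.

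\section{Pitts' Quantifiers}

\subsection{Eliminating One Block}

Fix $\varphi$ and $\bar p$. Let $\Sigma$ be the set of subformulae of $\varphi$, and let $\bar q$ be its variables outside $\bar p$. A \emph{type} is a set $t\subseteq\Sigma$ that respects $\top,\bot,\land,\lor$ in the usual way and satisfies, for each $\alpha\to\beta$ in $\Sigma$:
\begin{itemize}
\item if $\alpha\to\beta$ and $\alpha$ are in $t$, then so is $\beta$;
\item if $\beta$ is in $t$, then so is $\alpha\to\beta$.
\end{itemize}
The members of $\Sigma$ forced at a point form a type. An \emph{eventuality} of $t$ is a formula $\alpha\to\beta$ in $\Sigma\setminus t$ with $\alpha\notin t$. Its static part holds, so its irreflexive part has to fail. A type $s$ \emph{fulfils} it if $\alpha\in s$ and $\beta\notin s$.

We define three $\bar p$-free formulae by downward induction on $t$. They say that $t$ is \emph{blocked}, \emph{viable} and \emph{absent}. Here $\delta$ ranges over the eventualities of $t$, and $s$ over types:
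\begin{align*}
B_t&=\bigvee_{q\in\bar q\setminus t}q\ \lor\ \bigvee_{\delta}\ \bigwedge_{s\supsetneq t,\ s\text{ fulfils }\delta}A_s,\\
V_t&=\bigwedge_{q\in\bar q\cap t}q\ \land\ \Bigl(B_t\to\bigvee_{s\supsetneq t}V_s\Bigr),
\qquad\qquad A_t=V_t\to B_t .
\end{align*}

\begin{lemma}\label{lem:real}
A point $x$ of type $t$ forces $V_t$ and refutes $B_t$, and so refutes $A_t$.
\end{lemma}
\begin{proof}
We use downward induction on $t$. By~\eqref{eq:split}, each eventuality of $t$ is fulfilled by the type $s\supsetneq t$ of some $y>x$. This $y$ refutes $A_s$, and hence so does $x$. Thus every point of type $t$ refutes $B_t$. A point above $x$ either has type $t$ and refutes $B_t$, or has a type $s\supsetneq t$ and forces $V_s$. So $x$ forces $V_t$. \qed
\end{proof}

Given a model $M$, let $M'$ consist of the pairs $(x,t)$ with $x\Vdash V_t$ and $x\nVdash B_t$, ordered componentwise. A variable of $\bar p$ is true at $(x,t)$ if it is in $t$, and any other variable is true there if it is true at $x$.

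\begin{lemma}\label{lem:product}
If $x\Vdash V_t$, then $(x,s)\in M'$ for some $s\supseteq t$. Each point $(x,t)$ of $M'$ forces the same $\bar p$-free formulae as $x$, and has type $t$.
\end{lemma}
\begin{proof}
If $x\Vdash V_t$, then either $x\nVdash B_t$, or $x\Vdash V_s$ for some $s\supsetneq t$. The first claim follows by downward induction. By this claim and the persistence of $V_t$, the projection $M'\to M$ is a bounded morphism, which gives the second claim.

For the third we use induction on formulae of $\Sigma$. For $(x,t)\in M'$, the point $x$ and the type $t$ agree on $\bar q$, so only implications need attention. If $\alpha\to\beta$ is in $t$, it is in every larger type, and so is forced. Suppose it is not in $t$. If $\alpha\in t$, then $\beta\notin t$ and the static part fails. Otherwise it is an eventuality. As $x\nVdash B_t$, it is fulfilled by some $s\supsetneq t$ with $x\nVdash A_s$. Then $(y,s)\in M'$ for some $y\geq x$, and this point forces $\alpha$ and refutes $\beta$. \qed
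\end{proof}

\begin{proposition}\label{prop:elim}
We may take $\exists\bar p\,\varphi=\bigvee_{t\ni\varphi}V_t$ and $\forall\bar p\,\varphi=\bigwedge_{t\not\ni\varphi}A_t$. For $\varphi$ of length $n$ these formulae can be written out in time $2^{O(n^2)}$.
\end{proposition}
\begin{proof}
Lem.~\ref{lem:real} gives $\varphi\vdash\bigvee_{t\ni\varphi}V_t$ and $\bigwedge_{t\not\ni\varphi}A_t\vdash\varphi$. Let $\chi$ be $\bar p$-free. Suppose $\varphi\vdash\chi$, and $x\Vdash V_t$ with $\varphi\in t$. By Lem.~\ref{lem:product} some $(x,s)$ forces $\varphi$, so $x\Vdash\chi$. Suppose instead $\chi\vdash\varphi$, and $x\nVdash A_t$ with $\varphi\notin t$. Then some $(y,t)$ with $y\geq x$ refutes $\varphi$, so $x\nVdash\chi$. Finally, the recursion has at most $n+1$ levels, and each level multiplies the length by $2^{O(n)}$. \qed
\end{proof}

\subsection{Describing Long Computations}

A \emph{template} is a positive formula $\theta(m,m',l,l')$ over atoms $X_\tau(i,i')$. Here $\tau$ ranges over a finite set of \emph{tags} that includes a tag $Q$, while $i$ is one of the symbols $0,m,m'$ and $i'$ is one of $0,l,l'$. For $N\geq2$ we put
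\[
\Phi(\theta,N)\ =\ \Bigl(\bigwedge_{m,l<N-1}\theta(m,m+1,l,l+1)\Bigr)\to X_Q(0,0),
\]
treating the atoms $X_\tau(m,l)$ with $m,l<N$ as distinct variables.

\begin{lemma}\label{lem:machine}
For each alternating Turing machine there are a polynomial $\pi$ and a polynomial-time map from inputs $w$ to templates $\theta_w$ with the following property. If all computations on $w$ halt within $h$ steps and $N\geq\pi(h+|w|)$, then $w$ is accepted iff $\Phi(\theta_w,N)$ is a theorem.
\end{lemma}
\begin{proof}
Assume the machine has two choices at each step. Let a bit $u_l$ resolve the $l$th choice if it is universal, and a bit $v_l$ if it is existential. A deterministic one-tape machine, with $w$ built into its finite control and started on the tape $(u_1,v_1)(u_2,v_2)\cdots$, can follow the resulting computation with polynomial overhead. Such a machine is a cellular automaton with three-cell neighbourhoods. Each of its steps is simulated, displaced one cell to the right, by two steps with two-cell neighbourhoods: the first pairs adjacent symbols, and the second applies the rule.

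So we can compute an alphabet $\Gamma\supseteq\{0,1\}^2\cup\{\#,\acc\}$ and a map $f:\Gamma^2\to\Gamma$ with the following property. Define an $N\times N$ table by
\begin{gather*}
T(m,0)=\#,\qquad T(0,l+1)=(u_{l+1},v_{l+1}),\\
T(m+1,l+1)=f(T(m,l),T(m,l+1)).
\end{gather*}
Two players choose $u_1,v_1,\dots,u_{N-1},v_{N-1}$ in turn, and the second wins if $\acc$ occurs in $T$. For $N$ as in the statement, $w$ is accepted iff the second player has a winning strategy.

Take the tags $\Gamma\cup\{Q\}$, and let $\theta_w$ be the conjunction of
\begin{gather}
\Bigl(\bigwedge_{u}\bigvee_{v}\bigl(X_{(u,v)}(0,l')\to X_Q(0,l')\bigr)\Bigr)\to X_Q(0,l),\label{eq:move}\\
X_\#(0,0)\land X_\#(m',0)\land\bigwedge_{\gamma,\gamma'\in\Gamma}\bigl(X_\gamma(m,l)\land X_{\gamma'}(m,l')\to X_{f(\gamma,\gamma')}(m',l')\bigr),\label{eq:table}\\
\bigl(X_\acc(m',l')\to X_\acc(0,0)\bigr)\land\bigl(X_\acc(0,0)\to X_Q(0,l')\bigr).\label{eq:win}
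\end{gather}

Suppose the second player can force a win after $l$ given rounds. We claim that the antecedent of $\Phi$, together with the atoms $X_{(u_i,v_i)}(0,i)$ for $1\leq i\leq l$, entails $X_Q(0,l)$. For $l=N-1$, the instances of~\eqref{eq:table} derive the whole table, and then~\eqref{eq:win} applies. The step from $l+1$ to $l$ is~\eqref{eq:move}. The case $l=0$ shows that $\Phi$ is a theorem if $w$ is accepted.

If $w$ is not accepted, fix a winning strategy for the first player. Order by extension the plays of $i$ rounds, $0\leq i<N$, that follow it. Such a play determines columns $0,\dots,i$ of $T$. Let it force $X_\gamma(m,l)$ iff $l\leq i$ and $T(m,l)=\gamma$, and force $X_Q(m,l)$ iff $l<i$. Then~\eqref{eq:table} holds everywhere, and so does~\eqref{eq:win}, because $\acc$ never occurs.

Consider~\eqref{eq:move} with $l'=l+1$. If $i>l$, its consequent holds. If $i\leq l$, extend the play to $l$ rounds and let $u$ be the strategy's next move. For both values of $v$, the play continued by $(u,v)$ refutes $X_{(u,v)}(0,l+1)\to X_Q(0,l+1)$, so the antecedent fails. Hence the empty play refutes $\Phi$. \qed
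\end{proof}

\subsection{Counting with Last Refuters}

Fix $k\geq1$ and $n\geq2$, and let $N_j=\exp_j(n)$. Our aim is to express the conjunction in $\Phi(\theta,N_k)$ by a short formula of depth $k$. We use variables $r$, $r_j$ and $b_j$ for $j<k$, and $a_d$ for $d<n$. Bound variables are always chosen fresh.

A \emph{$j$-node} is a last refuter of $r_j$, and $[j]$ abbreviates $[r_j]$. Inside $[j]$ we use the \emph{static} connectives
\[
\sneg\alpha=\alpha\to r_j,\qquad\alpha\supset\beta=\sneg(\alpha\land\sneg\beta),\qquad\alpha\equiv\beta=(\alpha\supset\beta)\land(\beta\supset\alpha),
\]
whose index $j$ is that of the innermost enclosing box. By Lem.~\ref{lem:static} they behave classically at $j$-nodes, and $[j]$ quantifies over the $j$-nodes above the current point. Put $\Eq_j(\alpha,\beta)=[j](\alpha\equiv\beta)$.

For $d<N_j$ and $m<N_{j+1}$ we define \emph{addresses} $\ad_j^d$ and \emph{numerals} $\nu_j^m$ by
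\[
\ad_0^d=a_d,\qquad
\nu_j^m=\bigvee\{\ad_j^d\mid\text{bit $d$ of $m$ is }1\},\qquad
\ad_{j+1}^m=\Eq_j(b_j,\nu_j^m).
\]
A $j$-node \emph{has address $d$} if it forces $\ad_j^d$. So the address of a $(j+1)$-node is the number spelt out by $b_j$ on the $j$-nodes above it. Most of these formulae are very long, but $\nu_j^0=\bot$, and so $\ad_j^0$ is short.

A point $x$ is \emph{$j$-good} if it forces $r$, or if for each $i\leq j$:
\begin{description}
\item[\rm(G1)] every $i$-node above $x$ has exactly one address;
\item[\rm(G2)] for every $y\geq x$ refuting $r$ and every $d<N_i$, some $i$-node above $y$ has address $d$.
\end{description}
Goodness is persistent. By convention every point is $(-1)$-good.

We now define short formulae by recursion on $j$. For a quantifier-free formula $\zeta(\alpha,\alpha')$ with two placeholders, $\All_j\,\zeta$ will assert $\zeta$ of all consecutive addresses:
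\begin{align*}
\All_0\,\zeta&=r\lor\bigwedge_{d<n-1}\zeta(a_d,a_{d+1}),\\
\All_{j+1}\,\zeta&=\forall p\,p'\,\bigl(\Succ_j(p,p')\to r\lor\zeta(\Eq_j(b_j,p),\Eq_j(b_j,p'))\bigr).
\end{align*}
The formula $\Succ_j(p,p')$ will say that $p$ and $p'$ spell consecutive numbers on the $j$-nodes. Below, $u,u',v,v'$ are bits, read as $\bot$ and $\top$:
\begin{align*}
\Val_j^{uu'}(\alpha)&=[j]\bigl(\alpha\supset((p\equiv u)\land(p'\equiv u'))\bigr),\\
\mathit{First}_j&=\Val_j^{01}(\ad_j^0)\lor\Val_j^{10}(\ad_j^0),\\
\mathit{Step}_j(\alpha,\alpha')&=\bigvee\{\Val_j^{uu'}(\alpha)\land\Val_j^{vv'}(\alpha')\mid v\neq v'\text{ iff }(u,u')=(1,0)\},\\
\Succ_j(p,p')&=r\lor\bigl(([j]p\to r)\land\mathit{First}_j\land\All_j\,\mathit{Step}_j\bigr).
\end{align*}
Lastly, $W_j$ will express goodness. Let $\varepsilon$ say, with static connectives, that exactly one $a_d$ holds, and put
\begin{align*}
\mathit{Tot}_j&=\All_j\,\bigl((([j]\sneg\alpha)\to r)\land(([j]\sneg\alpha')\to r)\bigr),\\
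\mathit{One}_j(\alpha)&=[j+1]\bigl([j](\alpha\supset b_j)\equiv\sneg[j](\alpha\supset\sneg b_j)\bigr),\\
W_0&=(r\lor[0]\varepsilon)\land\mathit{Tot}_0,\\
W_{j+1}&=W_j\land\All_j\,\bigl(\mathit{One}_j(\alpha)\land\mathit{One}_j(\alpha')\bigr)\land\mathit{Tot}_{j+1}.
\end{align*}
The formulae $\Succ_j$ and $W_j$ have depth $j$. Since $\Succ_{j+1}$ contains just one copy of $\Succ_j$, their length is polynomial in $n$ and $j$.

\begin{lemma}\label{lem:count}
The following hold for each $j<k$, with $m$ ranging below $N_{j+1}-1$.
\begin{enumerate}
\item[(a)] At $(j-1)$-good points, $\All_j\,\zeta$ is equivalent to $r\lor\bigwedge_{d<N_j-1}\zeta(\ad_j^d,\ad_j^{d+1})$.
\item[(b)] A point forces $W_j$ iff it is $j$-good.
\item[(c)] At $j$-good points, $\Succ_j(p,p')$ is equivalent to
\[ S(p,p')=r\lor\bigvee_m\bigl(\Eq_j(p,\nu_j^m)\land\Eq_j(p',\nu_j^{m+1})\bigr). \]
\item[(d)] Let $\eta(p,p')$ be quantifier-free, with $p$ and $p'$ occurring only in subformulae $\Eq_j(b,p)$ and $\Eq_j(b,p')$ for other variables $b$. At $j$-good points,
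\[ \forall p\,p'\,\bigl(\Succ_j(p,p')\to r\lor\eta(p,p')\bigr) \]
is equivalent to $r\lor\bigwedge_m\eta(\nu_j^m,\nu_j^{m+1})$. The same holds for a block of two pairs of variables, each guarded by $\Succ_j$, with two independent indices in the conjunction.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$.

(a) This is the definition for $j=0$. Otherwise it is an instance of (d) for $j-1$.

(b) Points forcing $r$ force $W_j$ by (a). Let $x$ be $(j-1)$-good and refute $r$. By (a), $\mathit{Tot}_j$ expresses (G2) for $i=j$. For $j=0$, the formula $[0]\varepsilon$ expresses (G1). For $j>0$, the middle conjunct of $W_j$ says the following of each $j$-node $y\geq x$ and each $d<N_{j-1}$: there are $(j-1)$-nodes above $y$ with address $d$, and they agree on $b_{j-1}$. If this holds, the common values are the bits of the unique address of $y$. Conversely, if $y$ has an address then these nodes agree. If moreover there were none for some $d$, flipping bit $d$ would give $y$ a second address.

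(c) Let $x$ be $j$-good and refute $r$. By (G2), for each $d$ at most one formula $\Val_j^{uu'}(\ad_j^d)$ holds at $x$. Suppose $x$ forces $\Succ_j(p,p')$. By (a), one of them does hold for each $d$. These bits define numbers $m$ and $m'$, and by (G1) the point $x$ forces $\Eq_j(p,\nu_j^m)$ and $\Eq_j(p',\nu_j^{m'})$. Now $\mathit{First}_j$ says that $m$ and $m'$ differ at bit $0$. The instances of $\mathit{Step}_j$ say that they differ at bit $d+1$ iff bit $d$ goes from $1$ to $0$. So $m'=m+1$ modulo $N_{j+1}$. As $x\nVdash[j]p$, we have $m\neq N_{j+1}-1$.

Conversely, suppose $x$ forces the $m$th disjunct of $S$. Then (G1) and (a) give $\mathit{First}_j$ and $\All_j\,\mathit{Step}_j$. Some bit of $m$ is $0$, so (G2) gives $[j]p\to r$.

(d) Call the quantified formula $D$ and the other $C$. None of $C$, $D$ and $W_j$ has $p$ or $p'$ free. By (b) and (c),
\[ W_j\vdash\Succ_j(p,p')\leftrightarrow S(p,p'). \]
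Also $\Eq_j(p,\nu)\vdash\Eq_j(b,p)\leftrightarrow\Eq_j(b,\nu)$. Replacing equivalents, we obtain $W_j\land C\vdash\Succ_j(p,p')\to r\lor\eta$, and so $W_j\land C\vdash D$ by Def.~\ref{def:main}.

In the other direction, $W_j\land D\vdash S(p,p')\to r\lor\eta(p,p')$. Substituting $\nu_j^m$ and $\nu_j^{m+1}$ for $p$ and $p'$ turns $S$ into a theorem. Doing so for each $m$ gives $W_j\land D\vdash C$. The argument for two pairs is the same. \qed
\end{proof}

\subsection{Complexity}

We drop the subscript $k-1$ from $W$, $\Succ$, $\Eq$, $b$ and $\nu$, and put $N=N_k$. Let $\theta$ be a template. With new variables $b'$ and $e_\tau$, define
\[
\hat X_\tau(\alpha,\beta)=r\lor\bigl(\Eq(b,\alpha)\land\Eq(b',\beta)\to e_\tau\bigr).
\]
Obtain $\hat\theta(\bar p)$ from $\theta$ by replacing $X$ with $\hat X$, and the symbols $m,m',l,l',0$ with $p_1,p_2,p_3,p_4,\bot$. Since $\theta$ is positive, $r\vdash\hat\theta$. Write $\bar\nu_{ml}$ for $(\nu^m,\nu^{m+1},\nu^l,\nu^{l+1})$, and put
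\begin{gather*}
G=\Succ(p_1,p_2)\land\Succ(p_3,p_4),\qquad g=\hat X_Q(\bot,\bot),\\
H=\bigwedge_{m,l<N-1}\hat\theta(\bar\nu_{ml}),\qquad
\Psi=\bigl(W\land\forall\bar p\,(G\to\hat\theta)\bigr)\to g .
\end{gather*}
The formula $\Psi$ has depth $k$, and is computable in time polynomial in $k$, $n$ and the length of $\theta$.

\begin{proposition}\label{prop:transfer}
$\Psi$ is equivalent to $W\land H\to g$, and is valid iff $\Phi(\theta,N)$ is a theorem.
\end{proposition}
\begin{proof}
The equivalence is Lem.~\ref{lem:count}(b) and (d). The formula $H\to g$ arises from $\Phi(\theta,N)$ by substituting $\hat X_\tau(\nu^m,\nu^l)$ for $X_\tau(m,l)$. So $\Psi$ is valid if $\Phi(\theta,N)$ is a theorem.

Conversely, let a model $K$ refute $\Phi(\theta,N)$. Write $m_d$ for bit $d$ of $m$. Add to $K$ a \emph{marker} $\langle\tau,m,l\rangle$ for each atom $X_\tau(m,l)$, and a \emph{cell} $(j,d,u,u')$ of \emph{level} $j$ for all $j<k$, $d<N_j$ and bits $u,u'$. Generate the order from that of $K$ and the following clauses:
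\begin{itemize}
\item each $x\in K$ is below all cells, and below the markers of the atoms it refutes;
\item $\langle\tau,m,l\rangle$ is below $(k-1,d,m_d,l_d)$ for all $d<N_{k-1}$;
\item $(j+1,m,u,u')$ is below $(j,d,m_d,0)$ for all $d<N_j$.
\end{itemize}
Make each variable true on exactly the following upset:
\begin{itemize}
\item $r$ on all markers and cells, and $r_j$ on the cells of level less than $j$;
\item $a_d$ on the cells $(0,d,u,u')$;
\item $b_j$ on the cells of level less than $j$ and the cells $(j,d,1,u')$;
\item $b'$ on the cells of level less than $k-1$ and the cells $(k-1,d,u,1)$;
\item $e_\tau$ on all cells, and on the markers whose tag is not $\tau$.
\end{itemize}
The $j$-nodes are the cells of level $j$. By induction on $j$, the only address of $(j,d,u,u')$ is $d$. So every point is $(k-1)$-good and forces $W$.

Points of $K$ refute $\Eq(b,\nu^m)$, because they lie below cells with the same address and different values of $b$. Hence $\langle\tau,m,l\rangle$ is the only point that forces $\Eq(b,\nu^m)\land\Eq(b',\nu^l)$ and refutes $e_\tau$. It follows that $x\in K$ forces $\hat X_\tau(\nu^m,\nu^l)$ iff it forced $X_\tau(m,l)$ in $K$. Outside $K$ all substitution instances of positive formulae are forced, since $r$ is. By induction, the agreement on atoms therefore extends to all positive formulae. So some point of $K$ refutes $H\to g$. \qed
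\end{proof}

\begin{theorem}\label{thm:hierarchy}
For each $k\geq1$, validity of second-order formulae of depth at most $k$ is $k$-\ExpSpace-complete. Validity of arbitrary second-order formulae is \Tower-complete.
\end{theorem}
\begin{proof}
For a formula of depth $k$ and length $n$, $k$ rounds of Prop.~\ref{prop:elim} produce a quantifier-free equivalent of length $\exp_k(O(n^2))$ when $k$ is fixed. This can be decided in space polynomial in its length. In general there are at most $n$ rounds, so the problem is in \Tower.

For hardness, combine Lem.~\ref{lem:machine} and Prop.~\ref{prop:transfer}. A problem in $k$-\ExpSpace\ has an alternating machine for which $N=\exp_k(n)$ is large enough, with $n$ polynomial in $|w|$. For a problem in \Tower, take $n=2$ and $k$ elementary in $|w|$. \qed
\end{proof}

\begin{corollary}
There are formulae of depth $k$, and of length polynomial in $k$ and $n$, all of whose quantifier-free equivalents have at least $\exp_k(n)-1$ distinct subformulae.
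\end{corollary}
\begin{proof}
Take $\theta=(X_Q(0,l)\to X_Q(0,l'))\to X_Q(0,l)$. Then $\Phi(\theta,N)$ is refuted on the chain $0<\dots<N-1$, where $i$ forces $X_Q(0,l)$ iff $l<i$. So $\Psi$ is not valid. Consider a point that forces $H$ and refutes $\hat X_Q(\bot,\nu^l)$, with $l<N-1$. Some strictly higher point refutes $\hat X_Q(\bot,\nu^{l+1})$. So every countermodel to $\Psi$ contains a chain of $N$ points. But a non-theorem with $s$ subformulae has a countermodel whose chains have at most $s+1$ points, namely the types realised in any countermodel, ordered by inclusion. \qed
\end{proof}

\begin{corollary}
The first-order theory of existentially closed Heyting algebras is \Tower-complete.
\end{corollary}
\begin{proof}
In these algebras, $\exists p\,(\varphi=1\land\bigwedge_i\psi_i\neq1)$ holds iff Pitts' formula $\exists p\,\varphi$ has value $1$ and none of the formulae $\forall p\,(\varphi\to\psi_i)$ does~\cite{GZ97}. By Prop.~\ref{prop:elim}, eliminating a first-order quantifier thus costs a bounded number of exponentials. This gives the upper bound.

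For hardness, let $\mathcal H$ be existentially closed. We claim that the value of $\forall\bar p\,\varphi(\bar p,\bar q)$ at a tuple $\bar a$ is the infimum of the values $\varphi(\bar x,\bar a)$ for $\bar x$ in $\mathcal H$. It is clearly a lower bound. Let $c$ be another. As $\mathcal H$ is existentially closed, $c\leq\varphi(\bar p,\bar a)$ also holds in the extension of $\mathcal H$ by free generators $\bar p$. Treating the parameters as variables, this means $\delta\land c\vdash\varphi$ for some $\bar p$-free $\delta$ with value $1$ in $\mathcal H$. So $\delta\land c\vdash\forall\bar p\,\varphi$, which proves the claim.

Hence `$\Psi$ always has value $1$' is expressed by a first-order sentence, computable from $\Psi$ in elementary time. Every Heyting algebra embeds in an existentially closed one, so this sentence belongs to the theory iff $\Psi$ is valid. \qed
\end{proof}

\section{Conservative Extensions}

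Fix an \ExpSpace-complete problem and an input $w$, and build $W,G,\hat\theta,H,g$ for $\theta_w$ with $k=1$. These formulae are now all quantifier-free, and only $G$ and $\hat\theta$ contain $\bar p$. Apart from $H$, they have polynomial length. By Lems.~\ref{lem:machine} and~\ref{lem:count} and Prop.~\ref{prop:transfer},
\begin{equation}\label{eq:facts}
W\land H\land G\vdash\hat\theta,\qquad W\vdash G(\bar\nu_{ml}),\qquad W\land H\vdash g\ \text{ iff $w$ is accepted}.
\end{equation}
Let $\varphi_1$ be the conjunction of the formulae $q\to q$, for the variables $q$ of $W,G,\hat\theta,g$ outside $\bar p$.

\subsection{Intuitionistic Logic}

\begin{theorem}\label{thm:consint}
Conservativity in $\Int$ is \ExpSpace-complete.
\end{theorem}
\begin{proof}
Deciding conservativity amounts to deciding the validity of a formula of depth one, in which the new variables are existentially quantified. So the upper bound follows from Thm.~\ref{thm:hierarchy}. For hardness let
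\[ \varphi_2=W\to[g]\bigl(G\land(\hat\theta\to g)\bigr). \]
We first show $\varphi_2\vdash W\land H\to g$. Suppose a point forces $\varphi_2\land W\land H$ and refutes $g$. By Lem.~\ref{lem:static}, a last refuter of $g$ above it forces $G$ and refutes $\hat\theta$. This contradicts~\eqref{eq:facts}. So if $w$ is not accepted, $\varphi_1\land\varphi_2$ is not conservative over $\varphi_1$.

Suppose $w$ is accepted, and take any finite tree model. By~\eqref{eq:facts}, each last refuter $y$ of $g$ that forces $W$ refutes some $\hat\theta(\bar\nu_{ml})$. On the points above $y$, reinterpret $\bar p$ as $\bar\nu_{ml}$. These sets of points are disjoint for distinct $y$, since the model is a tree. Make $\bar p$ false elsewhere. Each such $y$ now forces $G$ and refutes $\hat\theta$, so $\varphi_2$ holds everywhere by Lem.~\ref{lem:static}. Hence every $\bar p$-free consequence of $\varphi_2$ holds in all finite trees, and is a theorem. \qed
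\end{proof}

\subsection{The Modal Lower Bound}

For a normal modal logic $L$ we read $\varphi\vdash\psi$ as $(\varphi\to\psi)\in L$, and apply Def.~\ref{def:main} unchanged. Let $\Box^+\alpha=\alpha\land\Box\alpha$. The G\"odel translation $\alpha^\circ$ puts $\Box^+$ before every variable and every implication. It sends intuitionistic entailments to entailments of $\KF$, and commutes with substitution up to equivalence in $\KF$. In a finite poset, $\alpha^\circ$ is true exactly where $\alpha$ is forced, whether $\Box$ follows the order or its strict part. Put
\[
\psi_w=(W^\circ\land\neg g^\circ)\to(G^\circ\land\neg\hat\theta^\circ),\qquad
\chi_w=(W^\circ\land H^\circ)\to g^\circ .
\]

\begin{lemma}\label{lem:modalhard}
Let $L\supseteq\KF$ be a normal logic contained in $\GL$ or in $\Grz$. Then $\chi_w$ is a uniform interpolant $\exists\bar p\,\psi_w$ in $L$, and $\chi_w\in L$ iff $w$ is accepted. Hence conservativity in $L$ is \ExpSpace-hard.
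\end{lemma}
\begin{proof}
The first fact in~\eqref{eq:facts} gives $\psi_w\vdash\chi_w$. By the second, $\chi_w$ entails the disjunction of the instances of $\psi_w$ obtained by substituting $\bar\nu_{ml}^\circ$ for $\bar p$. A $\bar p$-free consequence of $\psi_w$ follows from each of these instances, and so from $\chi_w$. If $w$ is accepted, then $\chi_w\in\KF$. Otherwise $\chi_w$ fails on a finite poset and on its strict part, so it is in neither $\Grz$ nor $\GL$. Thus $\varphi_1\land\psi_w$ is conservative over $\varphi_1$ iff $w$ is accepted. \qed
\end{proof}

\subsection{The Modal Upper Bound}\label{sec:summaries}

Let $L$ be $\KF$, $\SF$, $\GL$ or $\Grz$. An \emph{$L$-model} is finite and transitive. It is also reflexive for $\SF$, irreflexive for $\GL$, and a partial order for $\Grz$. We use three standard facts~\cite{CZ}. Each of these logics is complete for its models. Each has Craig interpolation. Over finitely many variables, each point of a finite transitive model has a formula that is true, in transitive models, exactly at the points bisimilar to it.

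Fix $\varphi$ and $\bar p$, and let $\bar q$ be the other variables of $\varphi$. Let $\mathcal C(\varphi)$ be the class of pointed $L$-models over $\bar q$ that are $\bar q$-bisimilar to a pointed $L$-model of $\varphi$.

\begin{lemma}\label{lem:semantic}
The interpolant $\exists\bar p\,\varphi$ exists iff some formula defines $\mathcal C(\varphi)$ among pointed $L$-models. If $\varphi=\varphi_1\land\varphi_2$ and $\bar q$ lists the variables of $\varphi_1$, then $\varphi$ is conservative over $\varphi_1$ iff every pointed $L$-model of $\varphi_1$ is in $\mathcal C(\varphi)$.
\end{lemma}
\begin{proof}
A point in $\mathcal C(\varphi)$ satisfies all consequences of $\varphi$ over $\bar q$. A point outside it fails one, namely the negation of the formula describing its bisimulation class. Both claims now follow by completeness. For the first, Craig interpolation lets us restrict attention to consequences over $\bar q$. \qed
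\end{proof}

Let $\Sigma_0$ be the set of subformulae of $\varphi$. Let $\Sigma=\Sigma_0$, except that for $\Grz$ we add $\sigma\to\Box\sigma$ and $\Box(\sigma\to\Box\sigma)$ for each $\Box\sigma\in\Sigma_0$. A \emph{type} is now a subset of $\Sigma$ that respects the Boolean connectives. Write $t\prec s$ if $\sigma,\Box\sigma\in s$ whenever $\Box\sigma\in t$. For $\SF$ and $\Grz$ we admit only types with $t\prec t$.

Given an $L$-model over $\bar q$, consider pairs $(x,t)$ of a point and a type that agree on $\bar q$. Say that $(x,t)$ \emph{sees} $(y,s)$ if $xRy$ and $t\prec s$. For $\Grz$ we also require, when $x=y$, that $s=t$ or that $s$ contains a boxed formula not in $t$. A set of pairs is \emph{closed} if each of its members $(x,t)$ sees:
\begin{enumerate}
\item[(i)] some member $(y,s)$, for each $y$ with $xRy$;
\item[(ii)] some member $(y,s)$ with $\sigma\notin s$, for each $\Box\sigma\in\Sigma_0\setminus t$.
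\end{enumerate}
Let $E(x)$ be the set of $t$ such that $(x,t)$ is in the largest closed set.

\begin{lemma}\label{lem:closed}
For $\psi\in\Sigma_0$, a point $x$ is in $\mathcal C(\psi)$ iff some type in $E(x)$ contains $\psi$. For $L\neq\Grz$, we have $t\in E(x)$ iff $x$ is $\bar q$-bisimilar to a point of type $t$ in an $L$-model.
\end{lemma}
\begin{proof}
The largest closed set, with the relation `sees' and the valuation given by the types, is an $L$-model. By (i), its projection is a bounded morphism. By (ii) and induction, a formula of $\Sigma_0$ is true at $(x,t)$ iff it is in $t$.

Conversely, given a bisimulation with another $L$-model, take all pairs $(x,t)$ such that $x$ is related to a point $x'$ of type $t$. This set is closed by the back and forth conditions. Only the extra requirement for $\Grz$ needs checking. In (i) with $y=x$, and in (ii) with $\sigma\notin t$, the pair itself is a witness. In (ii) with $\sigma\in t$, use a last refuter of $\sigma$ above $x'$. It satisfies $\Box(\sigma\to\Box\sigma)$, which $x'$ does not. \qed
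\end{proof}

The \emph{summary} of a possibly empty $L$-model $M$ is a pair of sets. The first is $\bigcup_{y\in M}E(y)$. The second consists of the types $t$ for which some $y\in M$ has no $s\in E(y)$ with $t\prec s$. Summaries are joined and compared componentwise, and the summary of a disjoint union is the union of the summaries.

A \emph{cluster} $c$ is an irreflexive point with a valuation of $\bar q$, or a nonempty set of valuations with the universal relation. We use only clusters permitted in $L$-models. Repeating a valuation in a cluster does not affect $E$. Let $c\cdot M$ be the model obtained by placing $c$ below all of $M$. Conditions (i) and (ii) for points of $c$ refer to $M$ only through its summary $I$. So $c$ and $I$ determine both the sets $E(x)$ for $x\in c$ and the summary of $c\cdot M$, which we write $c\cdot I$. They can be computed in exponential time by repeatedly deleting pairs that violate (i) or (ii). Note that $I\subseteq c\cdot I$.

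\begin{lemma}\label{lem:realised}
Whether a pair of sets of types is \emph{realised}, that is, is the summary of an $L$-model, can be decided in space exponential in the length of $\varphi$.
\end{lemma}
\begin{proof}
Call $I$ \emph{rooted} if it is the summary of a point-generated model. The realised summaries are the unions of rooted ones. Let $\lambda$ be twice the number of types. We claim that $I$ is rooted iff $I=c\cdot(I_1\cup\dots\cup I_m)$ for some cluster $c$ and rooted $I_1,\dots,I_m\subsetneq I$, with $0\leq m\leq\lambda$.

The condition is clearly sufficient. For necessity, take a last cluster $c$ that generates a submodel with summary $I$. The points strictly beyond $c$ generate submodels with strictly smaller summaries, and at most $\lambda$ of these are needed to obtain their union. The claim gives a recursive test of depth at most $\lambda+1$, in which each call uses exponential space. \qed
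\end{proof}

\begin{theorem}\label{thm:consmodal}
Conservativity is \ExpSpace-complete for $\KF$, $\SF$, $\GL$ and $\Grz$.
\end{theorem}
\begin{proof}
Hardness is Lem.~\ref{lem:modalhard}. For membership take $\varphi=\varphi_1\land\varphi_2$. By Lems.~\ref{lem:semantic} and~\ref{lem:closed}, conservativity fails iff there are a realised $I$, a cluster $c$ placed below it, and a point $x\in c$ such that $E(x)$ has a type containing $\varphi_1$ but none containing $\varphi$. By Lem.~\ref{lem:realised} we can try all candidates in exponential space. \qed
\end{proof}

\section{Existence of Uniform Interpolants in $\KF$ and $\SF$}

Now let $L$ be $\KF$ or $\SF$, and keep the notation of Sec.~\ref{sec:summaries}. The sets $E(x)$ are invariant under bisimulation, by Lem.~\ref{lem:closed}. For a valuation $a$, let $\dot a$ be a single point with that valuation, irreflexive for $\KF$ and reflexive for $\SF$. Say that $I$ is \emph{$a$-accepting} if the root of $\dot a\cdot M$ is in $\mathcal C(\varphi)$ when $M$ has summary $I$.

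A \emph{test} applies to a summary finitely many operations $I\mapsto c\cdot I$ and $I\mapsto I\cup J$, with $J$ realised. It then asks, for a fixed $a$, whether the result is $a$-accepting. For realised summaries write $I\approx I'$ if all tests agree on them. We show that $\exists\bar p\,\varphi$ exists exactly when the following holds:
\begin{quote}
$(\star)$\quad For each reflexive cluster $c$ and realised $I$, if $\dot a\cdot I=I$ for all $a\in c$, then $c\cdot I\approx I$.
\end{quote}

Two points are \emph{$d$-equivalent} if they satisfy the same formulae of modal depth at most $d$. Given a model $M$ and a reflexive cluster $c$, obtain $M^{(m)}$ by placing $m$ successive \emph{layers} below $M$. Each layer is a chain of single points, reflexive or not, with one point for each valuation in $c$.

\begin{lemma}\label{lem:layers}
In $c\cdot M^{(m)}$, each point of $c$ is $(m-1)$-equivalent to the point with the same valuation in the last layer.
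\end{lemma}
\begin{proof}
Number the layers $1,\dots,m$ starting from $M$, and count $c$ as layer $m+1$. We show by induction on $d$ that points with the same valuation in layers numbered above $d$ are $d$-equivalent. The case $d=0$ is clear. Let $x$ and $y$ have the same valuation and lie in layers numbered above $d+1$, and let $xRz$. If $z$ is in $M$ or in a layer numbered at most $d+1$, then $yRz$. Otherwise $z$ is $d$-equivalent to a point of layer $d+1$, and that point is a successor of $y$. By symmetry $x$ and $y$ are $(d+1)$-equivalent. \qed
\end{proof}

\begin{lemma}\label{lem:necessary}
If $\mathcal C(\varphi)$ is definable, then $(\star)$ holds.
\end{lemma}
\begin{proof}
Let $c$ and $I$ violate $(\star)$, and let $M$ realise $I$. Build $M^{(m)}$ from the points $\dot a$, so that its summary is still $I$. Take a test that separates $I$ from $c\cdot I$. Carry out its operations on models, ending with its root $\dot a$, once starting from $M^{(m)}$ and once from $c\cdot M^{(m)}$. Exactly one of the two roots is in $\mathcal C(\varphi)$.

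Each point added by the test sees either all of the starting model or none of it. By Lem.~\ref{lem:layers}, the two starting models contain the same points up to $(m-1)$-equivalence. By induction on modal depth, corresponding added points are therefore $(m-1)$-equivalent. This applies to the roots, and $m$ is arbitrary, so no formula defines $\mathcal C(\varphi)$. \qed
\end{proof}

\begin{lemma}\label{lem:sufficient}
If $(\star)$ holds, then $\mathcal C(\varphi)$ is definable.
\end{lemma}
\begin{proof}
The relation $\approx$ is a congruence for union and for the maps $I\mapsto c\cdot I$, and it respects acceptance. So its classes form a finite join-semilattice, in which $h\leq c\cdot h$. For a reflexive cluster $c$ and a class $h$ we have:
\begin{equation}\label{eq:absorb}
\text{if }\dot a\cdot h=h\text{ for all }a\in c,\text{ then }c\cdot h=h .
\end{equation}
Indeed, applying the maps $I\mapsto\dot a\cdot I$ repeatedly to a member of $h$ leads to a member of $h$ fixed by all of them, to which $(\star)$ applies.

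Let the \emph{value} $v(x)$ be the class of the summary of the submodel generated by $x$. Let $w(x)$ be the join of the values of the successors of $x$. If $x$ has valuation $a$, it is bisimilar to a point $\dot a$ placed below its successors. So $v(x)=\dot a\cdot w(x)$, and $x\in\mathcal C(\varphi)$ iff $w(x)$ is $a$-accepting. It is therefore enough to define each property $v(x)=h$ by a formula. We do so by induction on $h$.

Call a point \emph{old} if its value is strictly below $h$, and \emph{new} otherwise. For a new point $y$ with valuation $a$, let $o(y)$ be the join of the values of its old successors, and let $c(y)$ be the set of valuations of its new successors. Its \emph{predicted value} is $\dot a\cdot o(y)$ if $c(y)$ is empty, and $c(y)\cdot o(y)$ otherwise.

Call a new point \emph{top} if all its new successors are in its own cluster. A top point has its predicted value. Call a new point $y$ \emph{flat} if every new successor $z$ of $y$ has $c(z)=c(y)$ and $o(z)=o(y)$. Top points are flat. A flat point is either top or has a top successor with the same predicted value.

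We claim that $v(x)=h$ iff $x$ is new and every new $y$ in the submodel generated by $x$ satisfies:
\begin{enumerate}
\item[(1)] if $y$ is flat, its predicted value is $h$;
\item[(2)] if $y$ has a new successor, then $\dot a\cdot h=h$, where $a$ is the valuation of $y$.
\end{enumerate}
By the induction hypothesis these conditions are expressed by a modal formula, as only finitely many values and valuations are involved.

Suppose $v(x)=h$. All new points in the submodel then have value $h$. This gives (1), by the remarks on flat points. In (2) we have $w(y)=h$, so $h=v(y)=\dot a\cdot h$.

Conversely, assume the conditions. We show that every new $y$ in the submodel has value $h$, working from the last clusters back. For top points this is (1). Otherwise some successor outside the cluster $c$ of $y$ is new. The values of the successors outside $c$ then have join $h$, so $v(y)=c\cdot h$. Condition (2) applies to every point of $c$. It gives $c\cdot h=h$ directly if $c$ is irreflexive, and by~\eqref{eq:absorb} otherwise. \qed
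\end{proof}

\begin{theorem}\label{thm:existence}
For $\KF$ and $\SF$, deciding whether $\exists\bar p\,\varphi$ exists is \ExpSpace-complete.
\end{theorem}
\begin{proof}
By Lems.~\ref{lem:semantic}, \ref{lem:necessary} and~\ref{lem:sufficient}, it exists iff $(\star)$ holds. To refute $(\star)$, guess $c$ and $I$, and then guess a separating test one operation at a time, storing only the two current summaries. With Lem.~\ref{lem:realised} this takes nondeterministic exponential space. Savitch's theorem gives the upper bound.

For hardness take $\psi_w$ and $\chi_w$ from Lem.~\ref{lem:modalhard}. With new variables $p_0$ and $q_0$, let
\[
\xi=\Diamond p_0\land\Box\bigl(p_0\to\Diamond(p_0\land q_0)\land\Diamond(p_0\land\neg q_0)\bigr),
\]
a variant of the counterexample in~\cite{GZS4}. Consider forgetting $\bar p$ and $p_0$ in $\psi_w\lor\xi$. If $w$ is accepted, then $\top$ is a uniform interpolant.

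Otherwise $\chi_w$ fails at the root $x$ of a finite poset model $M$, in which we make $q_0$ false. Let $c$ consist of two copies of the valuation of $x$, one with $q_0$ true and one with $q_0$ false. Build $M^{(m)}$ from reflexive points. Ignoring $q_0$, the points of the layers are bisimilar to $x$. So they refute $\chi_w$ and are not in $\mathcal C(\psi_w)$. They are not in $\mathcal C(\xi)$ either, since $\xi$ demands an infinite path along which $q_0$ alternates. But in $c\cdot M^{(m)}$ the points of $c$ satisfy $\xi$ when $p_0$ is made true just on $c$. By Lem.~\ref{lem:layers}, no formula defines $\mathcal C(\psi_w\lor\xi)$. \qed
\end{proof}

\section{Related Work}

The closest work is that of Ghilardi et al.~\cite{GLWZ}. The upper bound for $\SF$ in Thm.~\ref{thm:consmodal} is theirs, and they also prove \ExpSpace-completeness for the linear logic GL.3. The gap between K and $\SF$ has a simple source. A formula of K only constrains models up to its modal depth, whereas exponentially many instances of a transitive box can force an exponentially long alternating computation.

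The static and irreflexive parts of implication, last refuters and eventualities come from Clouston and Gor\'e~\cite{CG}. They use them to obtain terminating proof search, and do not consider quantifiers. The existence of the interpolants in Prop.~\ref{prop:elim} is Pitts' theorem, and our induction on types is close to the semantic proofs in~\cite{GZsheaf,Visser,GR}. We include a proof because we need an explicit exponential bound, and we claim no priority for that bound. Exponential bounds for K appear in~\cite{CCMV}, and lower bounds on the size of modal interpolants in~\cite{CKW}. Products of models with types, as in Lem.~\ref{lem:closed}, are familiar from work on bisimulation quantifiers~\cite{DH,French}.

Lem.~\ref{lem:machine} is a succinct form of Statman's reduction~\cite{Statman}. Coding atoms by attached submodels follows Halpern~\cite{Halpern}, and nested counters go back to Stockmeyer~\cite{Stockmeyer}. Bednarczyk and Demri~\cite{BD} use such counters to prove \Tower-completeness for propositionally quantified modal logics on trees. Their quantifiers range over subsets of a fixed tree, and so can mark individual nodes. Pitts' quantifiers respect bisimulation, and they also differ from topological quantifiers~\cite{Polacik}. This is why our guards confine each quantified variable to finitely many definable markings.

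Existence of uniform interpolants was shown decidable for $\mathcal{ALC}$ TBoxes by Lutz and Wolter~\cite{LW}. Our criterion $(\star)$ is modelled on the algebraic characterisations of the temporal logic EF by Boja\'nczyk and Walukiewicz~\cite{BW} and by Boja\'nczyk and Idziaszek~\cite{BI}. The latter likewise compares a loop with a long finite repetition. That clusters are what separates modal logic from bisimulation-invariant definability on finite transitive frames was shown by Dawar and Otto~\cite{DO}.

\section{Conclusion}

In $\Int$ and the four transitive modal logics considered here, comparing a formula with the result of forgetting takes exponential space. In $\Int$ each further quantifier block costs exactly one more exponential. Both bounds for $\Int$ come from separating what an implication says about the present world from what it says about later ones.

Several questions remain. Our reduction for $\Int$ uses models of unbounded branching, so it does not settle conservativity for the intermediate logics of bounded branching. We have also not determined the optimal size of uniform interpolants in $\KF$ and $\SF$ when they exist. Finally, the exponent $n^2$ in Prop.~\ref{prop:elim} comes from ranging over all larger types at each level of the recursion, and a finer recursion may lower it.

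\end{document}
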